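\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\centerline{\Large\bf Subalgebras of $C_2$-cofinite vertex operator algebras}
\vspace{0.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\medskip

A self-dual vertex operator algebra of CFT type which is a graded
subalgebra of a $C_2$-cofinite one of CFT type is shown to be
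$C_2$-cofinite if and only if its Zhu algebra is finite dimensional, and
if and only if its character satisfies a modular differential equation.
In particular, such an algebra is regular whenever it is rational.
Neither unitarity nor finite strong generation is assumed.

\section{Introduction}

Zhu [Z] attached two algebras to a vertex operator algebra $V$. The
associative algebra $A(V)$ classifies the irreducible admissible modules,
and the commutative algebra $R(V)=V/C_2(V)$ controls the differential
equations for trace functions. If $R(V)$ is finite dimensional, then so
is $A(V)$. Whether the converse holds is a basic open problem. It contains
the conjecture of [Z] and [DLM1] that rational vertex operator algebras
are $C_2$-cofinite and regular.

The converse has recently been proved for two classes of algebras. Dong,
Gao, Ren and Zhu [DGRZ] treat simple algebras of CFT type which are
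finitely strongly generated; see also [Liu]. Dong, Ren, Xu and Zhu [DRXZ]
treat simple unitary algebras. In the first case it is enough to show that
the elements of positive weight in $R(V)$ are nilpotent, and in the second
case positivity is available. But many vertex operator algebras are
defined as subalgebras of a known one, for example as cosets or as kernels
of screening operators. They are often not unitary, and to find finitely
many strong generators is a hard problem in itself. Even for the fixed
points of a finite group this was done only recently [R].

We solve the problem for all self-dual graded subalgebras $V$ of a
$C_2$-cofinite vertex operator algebra $W$, both of CFT type. The
conformal vectors of $V$ and $W$ may differ, $W$ need not be rational, and
$W$ may have infinite length as a $V$-module. It is enough that the
conformal vector $\omega$ be algebraic in $A(V)$, or nilpotent in $R(V)$.
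Moreover, the $C_2$-cofiniteness of $V$ can be read off from the numbers
$\dim V_n$ alone. The problem for an arbitrary vertex operator algebra is
not settled here.

The main new step is that the nilpotency of $\omega$ forces $R(V)$ to be
finite dimensional. Otherwise there are vectors $f_n\in V_n$, for
infinitely many $n$, with $\Theta f_n=n^rf_n$, where $\Theta$ is a fixed
combination of products of modes of fields of total degree at most $2r-1$.
We move these modes from $f_n$ to about $\sqrt n$ points on the unit
circle. The $C_2$-cofiniteness of $W$ gives a bound for correlation
functions at these points in which a field of degree $d$ costs about
$n^{d/2}$. This is too little to produce the eigenvalue $n^r$.

The nilpotency of $\omega$ is obtained by comparing two estimates for the
character. This strategy, and the vertex algebra attached to a point of
the associated variety, are due to [DGRZ]. Since that paper assumes finite
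strong generation, we prove what we need in our setting.

Section 2 fixes the notation. The bound for correlation functions is
proved in Section 3 and applied in Section 4. In Section 5 we bound the
character from above when $\omega$ is not nilpotent. Section 6 contains
the lower bound and the main theorem.

\section{Preliminary}

We work over $\C$ and write $Y(a,z)=\sum_k a_kz^{-k-1}$. We refer to [FHL]
for vertex operator algebras and to [DLM1] for weak and admissible
modules, rationality and regularity. We say that $V$ is of \emph{CFT type}
if $V=\oplus_{n\ge0}V_n$ and $V_0=\C\one$. It is \emph{self-dual} if it has
a nondegenerate invariant bilinear form. Invariance means that
\begin{equation}\label{adj}
(a_ku,v)=(-1)^h\sum_{i\ge0}\frac1{i!}\,
\big(u,(L(1)^ia)_{2h-2-k-i}\,v\big),\qquad a\in V_h .
\end{equation}

Let $C_2(V)$ be the span of the vectors $a_{-2}b$. Then $R(V)=V/C_2(V)$ is
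a commutative algebra under $a_{-1}b$, and $V$ is \emph{$C_2$-cofinite} if
$\dim R(V)<\infty$. Put
\[
a\circ b=\Res_z\frac{(1+z)^{\wt a}}{z^2}Y(a,z)b,\qquad
a*b=\Res_z\frac{(1+z)^{\wt a}}{z}Y(a,z)b ,
\]
and let $O(V)$ be the span of the $a\circ b$. The Zhu algebra is
$A(V)=V/O(V)$ with the product $*$.

\begin{definition}
Let $V$ and $W$ be vertex operator algebras. We call $V$ a \emph{graded
subalgebra} of $W$ if $V$ is a vertex subalgebra of $W$,
$V=\oplus_j(V\cap W_j)$, and the conformal vector $\omega$ of $V$ lies in
$W_2$.
\end{definition}

Fixed point subalgebras and cosets are graded subalgebras. So are the
kernels of lattice screening operators in the algebra of a positive
definite even lattice, with a shifted conformal vector. In the last
example the two gradings differ. We write $\wt a=n$ for $a\in V_n$ and
$\deg a=j$ for $a\in W_j$. Since $L(0)=\omega_1$ preserves each $W_j$, the
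space $V$ is bigraded.

From now on $W$ is $C_2$-cofinite and of CFT type, and $V$ is a self-dual
graded subalgebra of $W$ of CFT type.

\begin{lemma}\label{2n}
We have $V_n\subset\oplus_{j\le2n}W_j$.
\end{lemma}

\begin{proof}
Let $0\ne v\in V_n\cap W_j$ and take $a\in V_n$ with
$(a_{-1}\one,v)\ne0$. By \eqref{adj} there are $i\ge0$ and a bihomogeneous
$b\in V$ such that $b_{2n-1-i}v$ is a nonzero multiple of $\one$. Hence
$\deg b+j-2n+i=0$.
\end{proof}

Fix $B\ge1$ such that $W_j\subset C_2(W)$ for $j>B$, and a homogeneous
basis $S$ of $\oplus_{j=1}^BW_j$. A \emph{monomial} is an expression
$\mu=b^1_{-m_1}\cdots b^k_{-m_k}\one$ with $k\ge 0$, $b^i\in S$ and
$m_i\ge1$. Its \emph{size} is $s(\mu)=\sum_i\deg b^i\le\deg\mu$. By [L2]
(see also [GN]), the graded algebra associated with the canonical
filtration of $W$ is commutative and is generated by $R(W)$ as a
differential algebra. Hence $W$ is spanned by the monomials whose factors
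stand in a fixed order, and
\begin{equation}\label{span}
\text{for $j>B$, the space $W_j$ is spanned by monomials of size less than $j$.}
\end{equation}

For a nonnegatively graded space $X$ with finite dimensional components,
set
\[
H_X(t)=\sum_d e^{-td}\dim X_d,\qquad
G(X)=\limsup_{t\to0^+}\,t\log H_X(t).
\]
Counting ordered monomials gives $G(W)<\infty$. By Lemma \ref{2n} we also
have $G(V)<\infty$, where $V$ is graded by weight.

\section{Correlation functions at roots of unity}

This section concerns only $W$. For $\lambda\ge1$ let $\|w\|_\lambda$ be the
minimum of $\sum|c_\mu|\lambda^{s(\mu)}$ over all expressions
$w=\sum c_\mu\mu$. This is a norm. For $b\in S$, $m\ge1$, $w\in W_j$ and
$\lambda\le\lambda'$ we have
\begin{equation}\label{triv}
\|b_{-m}w\|_\lambda\le\lambda^{\deg b}\|w\|_\lambda,\qquad
\|w\|_\lambda\le\|w\|_{\lambda'}\le(\lambda'/\lambda)^j\|w\|_\lambda .
\end{equation}

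\begin{lemma}\label{energy}
There are constants $\gamma>0$ and $c_a>0$, for homogeneous $a\in W$, such
that the following hold for all integers $E\ge2$, $\lambda=E^\gamma$ and
$w\in W_j$.

(1) If $j+\deg a\le E$ and $j+\deg a-k-1\le E$, then
$\|a_kw\|_\lambda\le E^{c_a}\|w\|_\lambda$.

(2) If $B<j\le E$, then $w=\sum_{b\in S,\,m\ge2}b_{-m}v_{b,m}$ with
$v_{b,m}\in W_{j-\deg b-m+1}$ and
$\sum\|v_{b,m}\|_\lambda\le2\|w\|_\lambda$.
\end{lemma}

\begin{proof}
For $0\le r\le E$ consider the statement
\[
(P_r)\qquad \|b_kw\|_\lambda\le\frac rE\,\lambda^{\deg b}\|w\|_\lambda
\quad\text{for }b\in S,\ k\ge0,\ w\in W_j,\ j+\deg b\le r .
\]
We first show that $(P_r)$ implies
\begin{equation}\label{star}
\|a_kw\|_\lambda\le(2E)^{\deg a}\lambda^{s(a)}\|w\|_\lambda
\end{equation}
for every monomial $a=b^1_{-m_1}\cdots b^l_{-m_l}\one$ with
$j+\deg a\le r$ and $j+\deg a-k-1\le E$. Indeed, $a_k$ is a sum of products
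of operators $b^i_{k_i}$, with the nonnegative modes on the right and with
coefficients $\prod_i\binom{-k_i-1}{m_i-1}$. A product which does not
annihilate $w$ has $-E\le k_i<E$ for all $i$. So there are at most $(2E)^l$
such products, and their coefficients have modulus at most
$\prod_iE^{m_i-1}$. Now apply $(P_r)$ to the nonnegative modes and
\eqref{triv} to the others.

We prove $(P_r)$ by induction, the case $r=0$ being empty. It is enough to
bound $b_kw$ in terms of $\lambda^{s(w)}$ for a monomial $w=b'_{-m}v$ and
$k<E$. We have
\[
b_kw=b'_{-m}b_kv+\sum_{0\le i<2B}\binom ki(b_ib')_{k-m-i}v .
\]
By $(P_{r-1})$ the first term has norm at most
$\frac{r-1}E\lambda^{\deg b+s(w)}$. Each $b_ib'$ is a fixed combination of
monomials of size less than $\deg b+\deg b'$. By \eqref{star} for $r-1$,
the sum has norm at most $E^C\lambda^{\deg b+s(w)-1}$, where $C$ depends
only on $W$ and $S$. Thus $(P_r)$ holds if $\gamma\ge C+1$. Assertion (1)
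follows from \eqref{star} with $r=E$.

For (2), first let $w$ be a monomial. If it has a factor $b_{-m}$ with
$m\ge2$, move this factor to the left end. This produces at most $E$
commutators, which we estimate by \eqref{star}. If it has no such factor,
take its shortest terminal segment of degree greater than $B$. This
segment has degree at most $2B$, and we rewrite it by \eqref{span}. In both
cases $w=w'+w''$, where $w'$ is zero or a monomial of size $s(w)$ beginning
with some $b_{-m}$, $m\ge2$, and $\|w''\|_\lambda\le E^{C'}\lambda^{s(w)-1}$.
Here $C'$ is independent of $\gamma$ and $E$. For $\gamma\ge C'+1$ we get
$\|w''\|_\lambda\le\frac12\lambda^{s(w)}$. Now (2) follows by iterating and
summing a geometric series.
\end{proof}

For $w\in W_j$ put $|w|=\|w\|_{(j+2)^\gamma}$. Take $E=j+\deg a+2$ in Lemma
\ref{energy} and use \eqref{triv}. After enlarging $c_a$ we obtain
\begin{equation}\label{poly}
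|a_kw|\le(j+2)^{c_a}|w|\qquad(w\in W_j,\ k\ge-1).
\end{equation}
Let $\alpha\ge1$ be an upper bound for the $c_b$ with $b\in S$.

Now let $M$ be a large integer and $\zeta_1,\dots,\zeta_M$ the $M$-th roots
of unity. Write $\|\cdot\|$ for $\|\cdot\|_{M^{3\gamma}}$ and for its dual
norm. By a \emph{configuration} we mean a tensor
$u=u_1\otimes\cdots\otimes u_M$ with $u_i\in W_{j_i}$. Its degree is
$\sum_ij_i$. For $g\in W_l^*$ and $w\in W$ let $\langle g,u,w\rangle$ be the
value at $z_i=\zeta_i$ of the rational function
\[
g\big(Y(u_1,z_1)\cdots Y(u_M,z_M)w\big).
\]
Let $\varphi$ be a rational function with poles only at $0$, $\infty$ and the
$\zeta_i$. Denote its expansions there by $\sum\varphi_{0,k}z^k$,
$\sum\varphi_{\infty,k}z^k$ and $\sum\varphi_{i,k}(z-\zeta_i)^k$. For $a\in W$
the residue theorem gives the Ward identity
\begin{equation}\label{ward}
\sum_k\varphi_{\infty,k}\langle ga_k,u,w\rangle=
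\sum_k\varphi_{0,k}\langle g,u,a_kw\rangle+
\sum_{i=1}^M\sum_k\varphi_{i,k}\langle g,a_k^{(i)}u,w\rangle ,
\end{equation}
where $a_k^{(i)}$ acts on the $i$-th factor. We shall use that
$|\zeta_i-\zeta_{i'}|\ge4/M$ for $i\ne i'$, and that
$|z^M-1|\ge3-e>1/4$ when $|z-\zeta_i|=1/M$.

\begin{lemma}\label{crude}
There is a constant $C_1$, independent of $M$, such that
\[
|\langle g,u,w\rangle|\le M^{C_1d}\,\|g\|\,\|w\|\prod_i\|u_i\|
\]
whenever $u$ has degree $d$, $g\in W_l^*$, $w\in W_{l'}$, $l\le M^2$ and
$l'+d\le M^3$.
\end{lemma}

\begin{proof}
We use induction on $d$. The case $d=0$ is clear. Otherwise it is enough to
treat the case in which some $u_i$ is a monomial $b_{-m}v$, and to prove
the bound with $\|v\|$ in place of $\|u_i\|$. Apply \eqref{ward} with $a=b$
and $\varphi=(z-\zeta_i)^{-m}$ to the configuration with $v$ in the $i$-th
place. This writes $\langle g,u,w\rangle$ as a sum of at most $(M+1)M^3$
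terms, in each of which a mode of $b$ acts on $g$, on $w$ or on another
factor. This mode has norm at most $M^{3\alpha}$. In each term the degree of
the configuration has dropped by some $s\ge m$, the coefficient has modulus
at most $M^{3s}$, and neither $l$ nor $l'+d$ has increased. So we may take
$C_1=3\alpha+8$.
\end{proof}

The next estimate is the only one which uses Lemma \ref{energy}(2). Fix
$\epsilon>0$ and put
\[
\Lambda=M^{1+\epsilon},\qquad
N(u)=\prod_{i=1}^M\Lambda^{j_i}(j_i!)^\alpha\,|u_i| .
\]

\begin{proposition}\label{sharp}
There is a constant $C_0$ such that for all sufficiently large $M$,
\[
|\langle g,u,w\rangle|\le M^{3C_0M}\,\|g\|\,\|w\|\,N(u)
\]
for all configurations $u$ and all $g\in W_l^*$, $w\in W_{l'}$ with
$l,l'\le M^2$.
\end{proposition}

\begin{proof}
We prove by induction on the degree of $u$ that
\[
|\langle g,u,w\rangle|\le KN(u),\qquad
K=M^{C_0(M+(l+l')/M)}\|g\|\,\|w\| .
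\]
If all $j_i\le2B$, this follows for large $C_0$ from Lemma \ref{crude} and
\eqref{triv}. Otherwise choose $i$ such that $j=j_i>2B$ is maximal, and put
$\zeta=\zeta_i$. By Lemma \ref{energy}(2) with $E=j+2$, it is enough to prove
\begin{equation}\label{half}
|\langle g,u,w\rangle|\le\tfrac12KN_0\qquad
\text{when }u_i=b_{-m}v,\ b\in S,\ m\ge2 .
\end{equation}
Here $N_0$ is $N(u)$ with $|u_i|$ replaced by $\|v\|_{(j+2)^\gamma}$. Apply
\eqref{ward} to the configuration with $v$ in the $i$-th place, with $a=b$
and
\[
\varphi(z)=\frac{M\zeta^{-1-h}z^h}{(z-\zeta)^{m-1}(z^M-1)},\qquad
h=\lfloor M/2\rfloor .
\]
The expansion of $\varphi$ at $\zeta$ begins with $(z-\zeta)^{-m}$, and this
term gives $\langle g,u,w\rangle$. All other terms involve configurations of
smaller degree.

\emph{Terms at the roots of unity.} These are indexed by $(i',k)$, with
$k>-m$ if $i'=i$ and $k\ge-1$ if $i'\ne i$. Put
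$D_{i'}=\max(1,M|\zeta_{i'}-\zeta|/2)$, so that $\sum1/D_{i'}=O(\log M)$.
Cauchy's estimate on $|z-\zeta_{i'}|=1/M$ gives
\[
|\varphi_{i',k}|\le8M^{s}/D_{i'},\qquad s=m+k\ge1 .
\]
The degree of the new configuration $u'$ is smaller by $s$ than that of $u$.

We claim that the product of the factorials of the degrees is multiplied by
at most $3^B/j$. This is clear unless the factor $i'\ne i$ gains degree
$r>0$. In that case $r\le B$, and the factor $i$ loses degree at least
$r+1$. As $j_{i'}\le j$ and $j>2B$, the ratio is at most
$(j+B)^r/(j(j-B)^r)\le3^B/j$.

By Lemma \ref{energy}(1), \eqref{triv} and \eqref{poly}, the product of the
norms is multiplied by at most $(j+2)^\alpha$. Hence
$N(u')\le3^{(B+1)\alpha}\Lambda^{-s}N_0$. By induction these terms contribute
at most
\[
O(\log M)\sum_{s\ge1}M^{-\epsilon s}\,KN_0\le\tfrac14KN_0
\]
for large $M$.

\emph{Terms at $0$ and $\infty$.} We have $\varphi_{0,k}=0$ for $k<h$ and
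$\varphi_{\infty,k}=0$ for $k>-h$. On the circles $|z|=e^{\pm1/M}$ we have
$|\varphi|\le(2M)^m\le\Lambda^m$. So the remaining coefficients have modulus
at most $\Lambda^me^{|k|/M}$. The new configuration satisfies
$N(u')\le\Lambda^{-m}N_0$. The operator $b_k$ has norm at most $M^{3\alpha}$
and lowers $l'$ or $l$ by at least $|k|/2$. Thus there are at most $4M^2$
nonzero terms, and they contribute at most
\[
4M^{2+3\alpha}\max_{|k|\ge M/3}\big(eM^{-C_0/2}\big)^{|k|/M}\,KN_0 .
\]
This is at most $\frac14KN_0$ if $C_0\ge18\alpha+18$ and $M$ is large. This
proves \eqref{half}.
\end{proof}

\section{Nilpotency of the conformal vector}

The factorials in $N(u)$ make it expensive to put many fields at the same
point. The following lemma provides test functions which avoid the crowded
points.

\begin{lemma}\label{damp}
Fix $\epsilon,\theta>0$ and an integer $\kappa\ge1$. Let $M$ be sufficiently
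large, and let $j_1,\dots,j_M\ge0$ satisfy $\sum j_i\le M\log^2M$. Then
there is a polynomial $Q$ of degree at most $M/2$, with coefficients of
modulus at most $M$, such that $Q\equiv1\pmod{z^\kappa}$ and
\[
|Q(z)|\le M^\epsilon(1+j_i)^{-\theta}\qquad\text{for }|z-\zeta_i|\le1/M .
\]
\end{lemma}

\begin{proof}
Put $\delta=(\log^2M)/M$ and $x_i=(e^{-\delta}z/\zeta_i)^\kappa$. On the disc
$|z|<e^\delta$ define
\[
F(z)=\frac1M\sum_ij_i\,\frac{1+x_i}{1-x_i},\qquad
D(z)=\Big(\frac{1+F(0)}{1+F(z)}\Big)^\theta .
\]
Each term of $F$ has nonnegative real part, and $F(0)\le\log^2M$. So $D$ is
holomorphic, $|D|\le(2\log^2M)^\theta$, and $D=1+O(z^\kappa)$. If
$|z-\zeta_i|\le1/M$ and $M$ is large, then $1-|x_i|^2\ge\kappa\delta$ and
$|1-x_i|\le2\kappa\delta$. Hence $\operatorname{Re}F(z)\ge j_i/(4\kappa\log^2M)$
and
\[
|D(z)|\le(8\kappa\log^4M)^\theta(1+j_i)^{-\theta}.
\]
Let $Q$ be the Taylor polynomial of $D$ of degree $\lfloor M/2\rfloor$.
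Cauchy's estimate bounds its coefficients. It also gives
$|D-Q|\le(2\log^2M)^\theta Me^{-(\log^2M)/4}$ on the disc
$|z|\le e^{\delta/2}$, which contains the discs $|z-\zeta_i|\le1/M$. For
large $M$ this error is less than $M^{-2\theta}\le(1+j_i)^{-\theta}$.
\end{proof}

In the next lemma we collect infinitely many vectors orthogonal to $C_2(V)$
in one weak module. This device comes from [L1]; see also [DY].

\begin{lemma}\label{theta}
Suppose that $\omega$ is nilpotent in $R(V)$ and $\dim R(V)=\infty$. Then
there are an infinite set $I$ of integers and nonzero bihomogeneous vectors
$f_n\in V_n$, $n\in I$, with the following properties.

(1) The vector $f=(f_n)\in\prod_{n\in I}V$ generates a weak $V$-module
under the componentwise action.

(2) There are an integer $r\ge1$ and a finite linear combination $\Theta$ of
products $a^1_{k_1}\cdots a^s_{k_s}$, with $a^i\in V$, $\deg a^i\ge1$ and
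$\sum_i\deg a^i\le2r-1$, such that $\Theta f_n=n^rf_n$ for all $n\in I$.
\end{lemma}

\begin{proof}
For infinitely many $n$ there is a nonzero $f_n\in V_n$ orthogonal to
$C_2(V)$. By \eqref{adj}, $a_kf_n=0$ for $k\ge2\wt a$. This remains true if
we replace $f_n$ by a nonzero bihomogeneous component. The bound on $k$ does
not depend on $n$, so (1) follows from the commutator formula.

Let $F_d$ be the span of the vectors $a^1_{k_1}\cdots a^s_{k_s}f$ with
$a^i\in V$ and $\sum\deg a^i\le d$. Each $a_k$ induces an operator $\bar a_k$
of degree $\deg a$ on $\oplus_dF_d/F_{d-1}$. By the commutator formula these
operators generate a commutative algebra $\mathcal B$. In particular
$\bar a_k=0$ whenever $a_kf=0$, and
$\bar a(z)=\sum\bar a_kz^{-k-1}$ lies in $\mathcal B((z))$. By the iterate
formula, the series attached to $a_{-1}b$ is $\bar a(z)\bar b(z)$. The series
attached to $a_{-2}b$ is zero, because the modes of $a_{-2}b$ map $F_d$ into
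$F_{d+\deg a+\deg b}$. Hence $\bar\omega(z)$ is nilpotent. Its coefficients
lie in every prime ideal of $\mathcal B$, so $\bar\omega_1^{\,r}=0$ for some
$r$. This says that $L(0)^rf\in F_{2r-1}$, which is (2).
\end{proof}

\begin{proposition}\label{nil}
If $\omega$ is nilpotent in $R(V)$, then $V$ is $C_2$-cofinite.
\end{proposition}

\begin{proof}
Suppose not, and take $f$, $r$ and $\Theta$ from Lemma \ref{theta}. Consider
the finitely many pairs $(a_k,w)$ in which $a_k$ is a factor of one of the
products in $\Theta$, and $w=(w_n)$ is obtained by applying to $f$ the
factors to its right. By Lemma \ref{theta}(1) there is $\kappa\ge1$ such that
$a_sw_n=0$ for $s\ge k+\kappa$, for all these pairs and all $n$.

Let $\epsilon=1/(12r)$. Take a large $n\in I$ and put $M=\lceil2\sqrt n\rceil$.
By Lemma \ref{2n}, $\deg f_n\le M^2$. All constants below are independent of
$n$. For $g\in W_l^*$ with $l\le M^2$ and a configuration $u$, put
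\[
[g,u]=M^{Al/M}\|g\|\,N(u),
\]
where $A$ is a constant with $A\ge9+9c_a$ for all $a$ occurring in $\Theta$.

Claim. Let $(a_k,w)$ be one of the pairs, and let $\deg u\le M\log^2M$.
Then there is a finite sum
\[
\langle g,u,a_kw_n\rangle=\sum_\nu\langle g_\nu,u_\nu,w_n\rangle
\quad\text{with}\quad
\sum_\nu[g_\nu,u_\nu]\le M^{2\epsilon}\Lambda^{\deg a}[g,u],
\]
where $g_\nu\in W_{l_\nu}^*$, $l_\nu\le l$, and the $u_\nu$ are configurations
of degree at most $\deg u+\deg a$.

By \eqref{poly} there are constants $C$ and $\theta$ such that
\[
N(a_s^{(i)}u)\le C\Lambda^{\deg a-s-1}(1+j_i)^\theta N(u)\qquad(s\ge-1).
\]
Take $Q$ from Lemma \ref{damp} for these $\theta$ and $j_i$, and apply
\eqref{ward} with
\[
\varphi(z)=\frac{z^kQ(z)}{1-z^M}.
\]
Since $\varphi=z^k+O(z^{k+\kappa})$ at $0$, the terms at $0$ add up to
$\langle g,u,a_kw_n\rangle$. The remaining terms form the required sum, the
scalars being absorbed in the $g_\nu$.

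At $\zeta_i$ only indices $s\ge-1$ occur, and
$|\varphi_{i,s}|\le8M^{s+\epsilon}(1+j_i)^{-\theta}$. So the terms at the $M$
roots of unity contribute to $\sum[g_\nu,u_\nu]$ at most
\[
8CM^\epsilon\Lambda^{\deg a}\sum_{s\ge-1}(M/\Lambda)^{s+1}\,[g,u]
=O(M^\epsilon)\Lambda^{\deg a}[g,u].
\]
At $\infty$ only indices $s\le k-M/2$ occur. Up to sign, each nonzero
$\varphi_{\infty,s}$ is a coefficient of $Q$. The operator $a_s$ lowers $l$ by
at least $M/3$, and $\|ga_s\|\le M^{3c_a}\|g\|$. There are at most $M^2$
nonzero terms. They contribute at most $M^{3+3c_a-A/3}[g,u]\le[g,u]$. This
proves the claim.

Apply the claim to the factors of each product in $\Theta$, from left to
right. As long as $\deg u+2r\le M\log^2M$, we obtain
\[
n^r\langle g,u,f_n\rangle=\sum_\nu\langle g_\nu,u_\nu,f_n\rangle,\qquad
\deg u_\nu\le\deg u+2r ,
\]
where, for large $n$,
\[
\sum_\nu[g_\nu,u_\nu]\le O\big(M^{(1+3\epsilon)(2r-1)}\big)[g,u]
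\le M^{2r-1/2}[g,u].
\]
Start with $u=\one^{\otimes M}$ and a homogeneous $g$ such that $\|g\|=1$
and $g(f_n)=\|f_n\|$. Then $[g,u]\le M^{AM}$. We may repeat the last step
$L=\lfloor M\log M\rfloor$ times, since $2rL\le M\log^2M$. Proposition
\ref{sharp} then gives
\[
n^{rL}\|f_n\|\le M^{(2r-1/2)L}M^{(A+3C_0)M}\|f_n\| .
\]
Taking $L$-th roots, we get $n^r=O(M^{2r-1/2})=O(n^{r-1/4})$. This is
impossible for large $n$.
\end{proof}

\section{Points of the associated variety}

In this section we use only that $V$ is self-dual and of CFT type, and that
$G(V)<\infty$. We begin with a general inequality. It takes the place of
[DGRZ, Theorem 6.4 and Lemma 7.1].

Let $\A=\oplus_{d\in\frac12\Z_+}\A_d$ be a graded vertex algebra with
$\A_0=\C\one$, whose components may be infinite dimensional. Let
$\varepsilon$ be the coefficient of $\one$. For $a\in\A_d$ and $b\in\A_{d'}$
define a pairing by
\[
\varepsilon(Y(a,z)b)=\langle a|b\rangle z^{-d-d'} .
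\]
Call a finite dimensional graded subspace $U\subset\A$ \emph{nondegenerate}
if this pairing is nondegenerate on $U_{\le d}$ for every $d$.

\begin{lemma}\label{det}
Let $U$ be nondegenerate, let $X$ be a graded space with $G(X)<\infty$, and
let $c\ge0$. Suppose that for all $k$ and $K$ the vectors
$u^1_{m_1}\cdots u^k_{m_k}\one$ of weight at most $K$, with homogeneous
$u^i\in U$, span a space of dimension at most $\dim X_{\le K+ck}$. Then
$H_U(t)\le e^{G(X)/t}$ for all $t>0$.
\end{lemma}

\begin{proof}
Fix $k\ge1$ and $d>0$. Let $Z=(U^{\otimes k})_{\le d}$ and $n=\dim Z$. Choose
a basis of $Z$ consisting of tensor products $x$ of homogeneous vectors.
Write $|x|$ for the total weight, and put $\sigma=\sum_x|x|\le nd$. By
Gaussian elimination there are automorphisms $P,P'$ of $U$, with $P-1$ and
$P'-1$ lowering weights, such that distinct weights are orthogonal for
$\langle Pa|P'b\rangle$. Their tensor powers preserve $Z$. So the product
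pairing is nondegenerate on $Z$.

Let $\zeta=e^{2\pi i/k}$. Consider the $n\times n$ matrix of rational
functions
\[
\Gamma_{xy}(s)=\varepsilon\big(Y(x_1,\zeta)\cdots Y(x_k,\zeta^k)
Y(y_1,s\zeta)\cdots Y(y_k,s\zeta^k)\one\big).
\]
Its poles lie at $0$, $\infty$ and the $\zeta^l$. As $s\to\zeta^l$ the points
collide in pairs. Since $\A$ has no negative weights and $\A_0=\C\one$, the
function $(s-\zeta^l)^{|x|+|y|}\Gamma_{xy}(s)$ has a limit. Up to invertible
diagonal matrices on both sides, the limit is
$\prod_i\langle x_{i+l}|y_i\rangle$, with indices modulo $k$. This matrix is
invertible. So $\det\Gamma$ is nonzero and has a pole of order $2\sigma$ at
each $\zeta^l$.

Let $\nu$ be the order of $\det\Gamma$ at $0$. Homogeneity and locality give
$\det\Gamma(s)=s^{-2\sigma}\det\Gamma(1/s)$, so its order at $\infty$ is
$\nu+2\sigma$. Counting zeros and poles, we get
\[
\nu+\sigma\le k\sigma\le knd .
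\]
On the other hand, let $\pi_K(y)$ be the component of weight $K$ of
$Y(y_1,\zeta)\cdots Y(y_k,\zeta^k)\one$, defined by rational continuation.
Near $s=0$ we have $s^{|y|}\Gamma_{xy}(s)=\sum_{K\ge0}s^K\ell_x(\pi_K(y))$
for certain linear functionals $\ell_x$. By hypothesis the common kernel in
$Z$ of the $\pi_{K'}$, $K'\le K$, has codimension at most
$\dim X_{\le K+ck}$. Therefore
\[
\nu+\sigma\ge K\,(n-\dim X_{\le K+ck}).
\]
Take $K=(1+\eta)kd$ with $\eta>0$, and put $t'=t/((1+\eta)k)$. The two
inequalities give
\[
n\le(1+\eta^{-1})\dim X_{\le K+ck}\le(1+\eta^{-1})\,e^{td+tc}H_X(t').
\]
Only $O(k)$ weights occur in $U^{\otimes k}$. Hence
$H_U(t)^k\le1+O(k)H_X(t')$. Take $k$-th roots, let $k\to\infty$, and then let
$\eta\to0$.
\end{proof}

Let $p:R(V)\to\C$ be an algebra homomorphism, regarded as a functional on
$V$. We recall a construction from [DGRZ, Section 3]. Put $T=L(-1)$ and
$\beta_m(a,b)=p(a_mb)$. Since $pT=0$, we have
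\[
\beta_m(a,b)=(-1)^{m+1}\beta_m(b,a),\qquad
\beta_m(a,Tb)=-\beta_m(Ta,b)=m\beta_{m-1}(a,b).
\]
For $r\ge1$ let $P_r=\{a\in V\mid\beta_m(a,V)=0\text{ for }m<r-1\}$. Then
$P_1=\ker p$ and $P_{r+1}=\{a\in P_1\mid\beta_{r-1}(a,V)=0\}$. For $a\in P_1$
we have $a\in P_r$ if and only if $Ta\in P_{r+1}$. For $s\in\frac12\Z$ let
$\G^s$ be the span of the vectors
\[
a^1_{m_1}\cdots a^k_{m_k}\one,\qquad a^i\in P_{r_i},\quad
\sum_i(r_i/2-m_i-1)\ge s .
\]
Then $\G^s=V$ for $s\le0$. The iterate formula gives
$(\G^s)_m\G^{s'}\subset\G^{s+s'-m-1}$ by induction on $k$. So
$\A=\oplus_{s\ge0}\G^s/\G^{s+1/2}$ is a graded vertex algebra.

The next lemma is proved in [DGRZ] for finitely strongly generated $V$. We
follow that proof, with Lemma \ref{det} supplying the finiteness.

\begin{lemma}\label{Ap}
We have $\A_0=\C\one$. Each $\A_{\le d}$ is finite dimensional and
nondegenerate, and $H_V(t)\le H_\A(t)\le e^{G(V)/t}$ for all $t>0$.
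\end{lemma}

\begin{proof}
Let $a^i\in P_{r_i}$ and $F=p(Y(a^1,z_1)\cdots Y(a^k,z_k)\one)$. Put
$\Delta=\prod_{i<j}(z_i-z_j)^l$ with $l$ large. By locality we may place the
$i$-th field last or first in $\Delta F$. This shows that $\Delta F$ is a
polynomial of degree at most $d_i=l(k-1)-r_i$ in $z_i$. Such polynomials
form a finite dimensional $\mathfrak{sl}_2$-module. Its lowering operator is
$\sum\partial_{z_i}$, and total degree $d$ corresponds to weight
$2d-\sum d_i$. As $pT=0$, this operator kills $\Delta F$. Hence $\Delta F$ has
degree at most $\sum d_i/2$, and all terms of $F$ have degree at most
$-\sum r_i/2$. Thus $p(\G^{1/2})=0$. So $\G^{1/2}=P_1$ and $\A_0=\C\one$.

Lemma \ref{det} applies with $X=V$ to every nondegenerate $U\subset\A$.
Indeed, lift a homogeneous basis of $U$ to $V_{\le c}$ for some $c$. The
vectors in that lemma are then symbols of vectors in $V_{\le K+ck}$. Thus
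\begin{equation}\label{U}
H_U(t)\le e^{G(V)/t}.
\end{equation}

Let $R_r$ be the radical of $\beta_{r-1}$ on $P_r$. Choose a complement $U_r$
to $R_r$ in $P_r$, and put $u_r=\dim U_r$. The symbol map embeds $U_r$ in
$\A_{r/2}$ and carries $\beta_{r-1}$ to $\langle\,|\,\rangle$. If $u_r$ were
infinite, $U_r$ would have nondegenerate subspaces of arbitrarily large
dimension, contrary to \eqref{U}. So $u_r<\infty$.

The form $\beta_{r-1}$ embeds $R_r/P_{r+1}$ in $(P_1/(P_r+TP_1))^*$. By
induction all $P_r$ have finite codimension, and $R_1=P_2$. For $r\ge2$ the
space $P_1/(P_r+TP_1)$ has dimension $\dim P_{r-1}/P_r$, because $T$ embeds
$P_1/P_{r-1}$ in $P_1/P_r$. Also $T$ embeds $P_{r-1}/P_r$ in $R_r/P_{r+1}$.
This embedding is therefore onto, and
\begin{equation}\label{jordan}
P_r/P_{r+1}\cong\bigoplus_{i=1}^rT^{r-i}U_i .
\end{equation}

In $\A$ the spaces $\C\one$ and $\C[T]U_r$, $r\ge1$, are mutually orthogonal
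by the definition of $P_r$. For $a,b\in U_r$ we have
\[
\langle T^ia|T^jb\rangle=(-1)^i\frac{(r+i+j-1)!}{(r-1)!}\langle a|b\rangle .
\]
The moment matrices $((r+i+j-1)!)_{0\le i,j\le m}$ are positive definite. So
$\C\one$ and the $T^jU_r$ are independent in $\A$, and those of weight at
most $d$ span a nondegenerate subspace.

They also span $\A$. Indeed, by \eqref{jordan} any $v\in\G^s$ with $s>0$ is a
sum of vectors of the $T^jU_r$ modulo $P_{2s+1}\subset\G^{s+1/2}$. By the
independence just proved, the terms with $r/2+j<s$ vanish. Now \eqref{U}
gives $H_\A(t)\le e^{G(V)/t}$. With $x=e^{-t/2}$ we have
\[
H_\A(t)=1+\frac{\sum_ru_rx^r}{1-x^2},\qquad
\sum_{n\ge1}(\operatorname{rank}\beta_{n-1})\,x^n=\frac{\sum_ru_rx^r}{(1-x)^2}.
\]
The second identity follows from \eqref{jordan}, since the rank is
$\dim P_1/P_{n+1}$.

The ranks do not change when $p$ is replaced by $p\circ\xi^{L(0)}$ with
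$\xi\ne0$. As $\xi\to0$ this functional tends to the projection $p_0$ onto
$V_0$, and the ranks can only drop. So $H_\A(t)$ is at least its value for
$p_0$. As $V$ is self-dual, $L(1)V_1=0$ and
$V=\C\one\oplus\bigoplus_{h\ge1}\C[T]Q_h$, where $Q_h=V_h\cap\ker L(1)$. The
invariant form is nondegenerate on $Q_h$. For $p_0$, formula \eqref{adj}
shows that $Q_h\subset P_{2h}$ and that $\beta_{2h-1}$ is nondegenerate on
$Q_h$. So $u_{2h}\ge\dim Q_h$ for $p_0$. This gives $H_V(t)\le H_\A(t)$.
\end{proof}

\begin{proposition}\label{upper}
If $\omega$ is not nilpotent in $R(V)$, then
$H_V(t)=O(\sqrt t\,e^{G(V)/t})$ as $t\to0^+$.
\end{proposition}

\begin{proof}
The algebra $R(V)[\omega^{-1}]$ is nonzero and of countable dimension. Its
quotient by a maximal ideal is $\C$, by Schur's lemma in countable dimension
(see [DY, Lemma 4.1]). So there is a homomorphism $p$ with $p(\omega)\ne0$.
Let $\A$ be the corresponding algebra.

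Since $\omega_0=T$, the vector $\omega-p(\omega)\one$ lies in $P_2$. Its symbol
$J\in\A_1$ satisfies $J_1J=2p(\omega)\one\ne0$. Moreover $J_0=0$ on $\A$,
because $T\G^s\subset\G^{s+1}$. Hence $J$ generates a rank one Heisenberg
vertex algebra $\mathcal H$, and $\A=\mathcal H\otimes\A'$, where $\A'$ is
the commutant of $\mathcal H$. The pairing on $\A$ is the product of the
pairings on the factors, and $\one$ is orthogonal to $\mathcal H_{>0}$. So
$\A'_{\le d}$ is an orthogonal direct summand of $\A_{\le d}$, and it is
nondegenerate. Lemma \ref{det} for $\A'$, with $X=\A'$, gives
$H_{\A'}(t)\le e^{G(\A')/t}$.

Finally, $H_{\mathcal H}(t)\sim\sqrt{t/2\pi}\,e^{\pi^2/6t}$. Thus
$G(\A')+\pi^2/6=G(\A)\le G(V)$, and the assertion follows from
$H_V\le H_{\mathcal H}H_{\A'}$.
\end{proof}

\section{Main Theorem}

As in [DGRZ], a polynomial relation for $[\omega]$ in $A(V)$ gives an
approximate differential equation for the character, and hence a lower
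bound.

\begin{proposition}\label{lower}
If $[\omega]$ is algebraic in $A(V)$, then
$\limsup_{t\to0^+}H_V(t)e^{-G(V)/t}>0$.
\end{proposition}

\begin{proof}
Let $c$ be the central charge of $V$ and $\tilde\omega=\omega-\frac c{24}\one$.
Let $Y[a,z]=Y(e^{zL(0)}a,e^z-1)=\sum a[k]z^{-k-1}$ be Zhu's second vertex
operator algebra structure, with conformal vector $\tilde\omega$ and grading
$V=\oplus V_{[k]}$. Put $o(v)=v_{\wt v-1}$ and
$Z(v,\tau)=\operatorname{tr}_Vo(v)q^{L(0)-c/24}$, where $q=e^{2\pi i\tau}$. By
Lemmas \ref{2n} and \ref{energy}(1),
\begin{equation}\label{trace}
|\operatorname{tr}_{V_n}o(v)|\le(n+2)^{C_v}\dim V_n
\end{equation}
for a constant $C_v$. So $Z(v,\tau)$ is holomorphic on the upper half plane.

Let $E_{2l}(\tau)=-B_{2l}/(2l)!+O(q)$ be the Eisenstein series. The following
identities hold in every vertex operator algebra, for $a,b\in V$ and
$v\in V_{[k]}$ ([Z, Section 4.3], normalized as in [DLM3]):
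\begin{gather*}
Z(a[0]b)=0,\qquad Z(a[-2]b)+\sum_{l\ge2}(2l-1)E_{2l}Z(a[2l-2]b)=0,\\
\Big(q\frac d{dq}+kE_2\Big)Z(v)=Z(\tilde\omega[-1]v)
-\sum_{l\ge2}E_{2l}Z(\tilde\omega[2l-1]v).
\end{gather*}
By the transformation laws of the $E_{2l}$, the functions
$\tau^{-k}Z(v,-1/\tau)$, $v\in V_{[k]}$, satisfy the same identities. Let
$y(v,s)$ be their value at $\tau=is$, extended linearly in $v$. Put
$g=G(V)/2\pi$. By \eqref{trace}, $y(v,s)=O(e^{(g+1)s})$ as $s\to\infty$. Also
$E_{2l}(is)=E_{2l}(i\infty)+O(e^{-2\pi s})$. A change of variable gives
\begin{align*}
a\circ b&=a[-2]b+\sum_{l\ge1}(2l-1)E_{2l}(i\infty)\,a[2l-2]b,\\
a*b&=a[-1]b+\tfrac12a[0]b-\sum_{l\ge1}E_{2l}(i\infty)\,a[2l-1]b .
\end{align*}
Consequently $y(v,s)=O(e^{(g-2)s})$ for $v\in O(V)$, and for every $v\in V$
\[
-\frac1{2\pi}\frac d{ds}\,y(v,s)=y(\tilde\omega*v,s)+O(e^{(g-2)s}).
\]

Put $v_0=\one$ and $v_{j+1}=\tilde\omega*v_j$. By assumption some $v_d$ is a
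linear combination of $v_0,\dots,v_{d-1}$ modulo $O(V)$. So the vector
$\mathbf y=(y(v_j,s))_{j<d}$ satisfies
$\mathbf y'=\Omega\mathbf y+O(e^{(g-2)s})$ for a constant matrix $\Omega$. We
solve this by variation of constants, integrating from $\infty$ on the
generalized eigenspaces with real part greater than $g-2$. This gives
\begin{equation}\label{exp}
e^{\pi c/12s}H_V(2\pi/s)=y(\one,s)=\sum_jP_j(s)e^{\lambda_js}+O(e^{(g-1)s}),
\end{equation}
a finite sum with distinct $\lambda_j$ and nonzero polynomials $P_j$. Since
$\limsup s^{-1}\log|y(\one,s)|=g$, the largest real part of the $\lambda_j$
is $g$. A nonzero trigonometric polynomial does not tend to zero. Hence
$\limsup|y(\one,s)|e^{-gs}>0$.
\end{proof}

We can now put the three propositions together.

\begin{theorem}\label{main}
Let $W$ be a $C_2$-cofinite vertex operator algebra of CFT type. Let $V$ be
a self-dual vertex operator algebra of CFT type which is a graded
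subalgebra of $W$. Then the following are equivalent:

1) $V$ is $C_2$-cofinite,

2) $A(V)$ is finite dimensional,

3) $[\omega]$ is algebraic in $A(V)$,

4) $\limsup_{t\to0^+}H_V(t)e^{-G(V)/t}>0$,

5) $\omega$ is nilpotent in $R(V)$.
\end{theorem}

\begin{proof}
Since $R(V)$ maps onto the graded algebra associated with the weight
filtration of $A(V)$, 1) implies 2). Clearly 2) implies 3). By Proposition
\ref{lower}, 3) implies 4). By Proposition \ref{upper}, 4) implies 5). By
Proposition \ref{nil}, 5) implies 1).
\end{proof}

\begin{corollary}\label{mlde}
Let $V$ be as in Theorem \ref{main}. Then $V$ is $C_2$-cofinite if and only
if $\operatorname{tr}_Vq^{L(0)-c/24}$ satisfies a monic modular linear
differential equation of weight zero.
\end{corollary}

\begin{proof}
The character of a $C_2$-cofinite algebra satisfies such an equation [Z],
[AK]. Conversely, such an equation is invariant under $\tau\mapsto-1/\tau$
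and has a regular singular point at $q=0$. So $y(\one,s)$ has an expansion
\eqref{exp}, and 4) follows as before.
\end{proof}

\begin{corollary}
For $V$ as in Theorem \ref{main}, the following are equivalent:

1) $V$ is rational,

2) $A(V)$ is finite dimensional and semisimple,

3) $V$ is regular.
\end{corollary}

\begin{proof}
By [DLM2], 1) implies 2). Assume 2). Then $V$ is $C_2$-cofinite by Theorem
\ref{main}, and it is simple because it is self-dual and of CFT type. A
simple self-dual $C_2$-cofinite algebra of CFT type with semisimple Zhu
algebra is rational [M]. A rational $C_2$-cofinite algebra of CFT type is
regular [ABD]. This gives 3), and 3) implies 1) by definition.
\end{proof}

\begin{remark}
The embedding in $W$ cannot be omitted from Proposition \ref{nil} or from
Corollary \ref{mlde}. The simple affine algebra of $\mathfrak{sl}_2$ at
level $-4/3$ is self-dual and is not $C_2$-cofinite. Yet its conformal
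vector is nilpotent in $R(V)$, and its character satisfies a monic modular
differential equation [AK]. We do not know whether the embedding can be
omitted from the equivalence of 1) and 2) in Theorem \ref{main}.
\end{remark}

\end{document}
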